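\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bf Derived equivalence classification of weighted surface algebras and hybrid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to derived equivalence, in every characteristic, the hybrid
algebras of Erdmann and Skowro\'nski with at least three simple modules and no
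virtual arrows in their distinguished triangles, apart from the tetrahedral
algebras. These tame symmetric algebras include the weighted surface algebras.
The classes are separated by an invariant measuring how fast degrees grow in
graded projective resolutions. The equivalences are obtained by deforming
derived equivalences of Brauer graph algebras.
\end{abstract}

\section{Introduction.}

We work over an algebraically closed field $K$ of arbitrary characteristic.
Modules are finite dimensional right modules, and paths are composed from left
to right. Two finite dimensional algebras are \emph{derived equivalent} if their
bounded derived categories are equivalent as triangulated categories. By
Rickard's theorem \cite{Ri1}, this happens exactly when one is the endomorphism
algebra of a tilting complex over the other.

The classification of tame symmetric algebras up to derived equivalence has
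advanced with the growth of their module categories. Asashiba \cite{As} treated
finite type. Holm and Skowro\'nski completed the domestic case \cite{HS1},
begun with Bocian \cite{BHS}, and then the case of polynomial growth, up to
some scalars \cite{HS2}. Beyond polynomial growth there are two main results.
Holm \cite{Ho} dealt with the algebras of dihedral, semidihedral and quaternion
type, which have at most three simple modules. Opper and Zvonareva \cite{OZ}
classified Brauer graph algebras, after work of Kauer \cite{Ka}, Antipov
\cite{An} and Antipov--Zvonareva \cite{AZ}. See \cite{LCLX} for stable
equivalences of Morita type between Brauer graph algebras.

The other large supply of tame symmetric algebras consists of the
\emph{weighted surface algebras} of Erdmann and Skowro\'nski \cite{ES1}. Up to
socle equivalence and one further family, they account for all tame symmetric
algebras of period four whose quiver is $2$-regular with at least three vertices
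\cite{ES2}. They and the Brauer graph algebras are the two extreme cases of the
\emph{hybrid algebras} \cite{ES3}. Particular derived equivalences have been
constructed by mutation \cite{La,HSS}, but to our knowledge these algebras have
not been classified up to derived equivalence.

A hybrid algebra $H(G,\F)$ is given by a Brauer graph $G$ and a set $\F$ of
faces of perimeter $1$ or $3$ (monogons and triangles), called
\emph{distinguished}. The construction is recalled in Section~2. We call $H(G,\F)$, or the pair $(G,\F)$,
\emph{admissible} if the following hold.
\begin{itemize}
\item $\F\ne\emptyset$, and $G$ has at least three edges.
\item At every vertex of a distinguished face, weight times valency is at
least $3$.
\item It is not the case that all faces are distinguished and weight times
valency is $3$ at every vertex.
\end{itemize}
The last condition removes only the tetrahedral algebras of \cite{ES1}. Our
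main result is the following.

\begin{theorem}\label{main}
Two admissible hybrid algebras $H(G,\F)$ and $H(G',\F')$ are derived equivalent
if and only if
\begin{enumerate}
\item[\rm(1)] $G$ and $G'$ have the same number of edges;
\item[\rm(2)] $G$ and $G'$ have the same multiset of weights;
\item[\rm(3)] $\F$ and $\F'$ contain the same number of monogons;
\item[\rm(4)] the faces outside $\F$ and the faces outside $\F'$ have the same
multiset of perimeters.
\end{enumerate}
\end{theorem}

For Brauer graph algebras the perimeters are found from the stable
Auslander--Reiten quiver, using the classification of string and band modules.
We use no classification of modules. In Section~3 we attach to each grading the
least slope at which degrees grow along projective resolutions. This is a
piecewise linear function on the cocharacters of a maximal torus of outer
automorphisms, and the faces appear among its linear pieces. The transport of
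gradings is due to Rouquier \cite{Ro}, and the rank of the torus was already used
as an invariant in \cite{AZ}. Section~4 shows that (1)--(4) are necessary.

Section~5 proves the converse. We regard a hybrid algebra as a deformation of
a Brauer graph algebra, as in \cite{ES1}. We take an equivalence from
\cite{OZ}, adjust it so that it matches the distinguished faces, and deform it
by a graded form of Rickard's lifting theorem \cite{Ri2}. Section~6 specializes
the result to weighted surface algebras and says which cases remain open. For
background on Brauer graph algebras see \cite{Sch}.

\section{Hybrid algebras and their gradings.}

A \emph{Brauer graph} $G$ is a connected ribbon graph with a weight $m_v\ge1$ at
each vertex $v$. Let $E$ and $V$ be the numbers of edges and vertices, $n_v$ the
valency of $v$, and $k_F$ the perimeter of a face $F$. We assume $E\ge2$.

The quiver $Q$ has the edges of $G$ as vertices and the corners of $G$ as
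arrows. Exactly two arrows start at each vertex of $Q$, and we write them
$\alpha$ and $\bar\alpha$. Let $g\alpha$ be the corner following $\alpha$ around
its vertex, and put $f\alpha=\overline{g\alpha}$. The $g$-orbits are the
vertices of $G$, the $f$-orbits are its faces, and
$g^{-1}\bar\alpha=f^{-1}\alpha$. For $\alpha\in v$ put $\ell_\alpha=m_vn_v$, let
$B_\alpha=\alpha\cdot g\alpha\cdots$ be the path of length $\ell_\alpha$ around
$v$,and let $A_\alpha$ be $B_\alpha$ without its last arrow. The \emph{Brauer graph
algebra} is
\[
\Lambda=\Lambda(G)=KQ/(\alpha\cdot f\alpha,\ B_\alpha-B_{\bar\alpha}).
\]
It has a basis consisting of the idempotents $e_i$, the socle elements
$\omega_i=B_\alpha=B_{\bar\alpha}$, and the nontrivial proper initial subpaths of
the $B_\alpha$. We call the latter \emph{$g$-paths}. If $\ell_\alpha=1$, then
$\alpha$ is itself a socle element.

Let $\F$ be a set of monogons and triangles all of whose arrows have
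$\ell_\alpha\ge3$. For $F\in\F$ define a bilinear map $\theta_F$ on $\Lambda$ by
$\theta_F(\alpha,f\alpha)=A_{\bar\alpha}$ for $\alpha\in F$, and by zero on all
other pairs of basis elements. The path $A_{\bar\alpha}$ has length at least
two. It does not start with $\alpha$ and does not end with $f\alpha$. For
$t\in K^{\F}$ let $H_t$ be the space $\Lambda$ with the product
\[
x*y=xy+\sum_{F\in\F}t_F\,\theta_F(x,y).
\]
This product is associative. Indeed, for basis elements $x,y,z$ of the radical,
the terms involving $\theta$ in $(x*y)*z$ and $x*(y*z)$ vanish unless
$(x,y,z)=(\alpha,f\alpha,f^2\alpha)$ with $\alpha\in F\in\F$, and then both equal
$t_FB_\alpha$. The symmetrizing form of $\Lambda$ also symmetrizes $H_t$.
Putting $t_F=0$ for $F\notin\F$, the algebra $H_t$ has the relations
\[
\alpha\cdot f\alpha=t_FA_{\bar\alpha}\ \ (\alpha\in F),\qquad
B_\alpha=B_{\bar\alpha},\qquad
\alpha\cdot f\alpha\cdot gf\alpha=0=\alpha\cdot g\alpha\cdot fg\alpha .
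\]
For $t\in(K^\times)^\F$ these are the relations of \cite{ES3}, once the arrows
are rescaled to absorb the parameter function used there.

From now on $(G,\F)$ is admissible or $\F=\emptyset$. Let $b$ be the number of
faces outside $\F$, and put
\[
\mu=\sum_v\frac1{m_v},\qquad \kappa=2E-3\mu=\sum_v\Big(n_v-\frac3{m_v}\Big).
\]
If $b=0$, then $\kappa>0$ by admissibility.

\begin{lemma}\label{kappa}
Let $(G,\F)$ be admissible. If $G$ has a monogon and all other faces are
distinguished, then $\kappa\ge2$.
\end{lemma}

\begin{proof}
Every vertex lies on a distinguished face, so all terms of $\kappa$ are
nonnegative. Let $v$ be the vertex of the monogon. The face across its loop is a
triangle, whose other two sides are different edges because $E\ge3$. So
$n_v\ge4$, and we are done if $n_v\ge5$. If $n_v=4$, these two edges join $v$ to
a vertex $u\ne v$. The fourth corner at $v$ lies in a triangle whose third side
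is a loop at $u$. Hence $n_u\ge4$, and $u$ and $v$ each contribute at least $1$.
\end{proof}

Let $W$ be the lattice of integer functions $w$ on the arrows for which the
degree $w(B_\alpha)$ does not depend on $\alpha$. Call this degree $\sigma(w)$.
Let $p_F(w)$ be the average of $w$ over the face $F$, and put
\[
d_F=\sigma-3p_F,\qquad W_\F=\{w\in W: d_F(w)=0\text{ for all }F\in\F\}.
\]
Each $w\in W$ grades $\Lambda$, and $\theta_F$ has degree $d_F(w)$. So each
$w\in W_\F$ grades $H_t$. We call $w$ \emph{inner} if
$w(\alpha)=c_j-c_i$ for all $\alpha:i\to j$, for some integers $c_i$. The forms
$\sigma$ and $p_F$ vanish on inner elements.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[\rm(a)] For faces $F\ne F'$ there is $w\in W$ with $\sigma=0$,
$k_Fp_F=1$, $k_{F'}p_{F'}=-1$, and $p_{F''}=0$ for every other face $F''$.
\item[\rm(b)] Up to a scalar, the only linear relation between $\sigma$ and the
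$p_F$ is $\sum_Fk_Fp_F=\mu\sigma$. Equivalently, it is
$\sum_Fk_Fd_F=\kappa\sigma$.
\item[\rm(c)] The forms $d_F$, $F\in\F$, are linearly independent. Modulo inner
elements, $W_\F$ has rank $E-V+2-|\F|$.
\item[\rm(d)] $\sigma$ vanishes on $W_\F$ if and only if $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The corners $\beta$ and $g\beta$ lie in the faces on the two sides of an edge.
Adding up the functions $1_\beta-1_{g\beta}$ along a path in the dual graph gives
(a). The relation in (b) comes from summing $w$ over all arrows. It is the only
one by (a), since $\sigma\ne0$ on $W$. It involves every face, and $\kappa>0$ when
$b=0$. This gives (d) and the independence in (c). Finally $W$ has rank
$2E-V+1$, and the inner elements have rank $E-1$.
\end{proof}

By (c), all the $H_t$ with $t\in(K^\times)^\F$ are isomorphic by rescaling
arrows. We write $H=H(G,\F)$ for any of them. In particular $\Lambda=H_0$ is a
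degeneration of $H$, compatibly with each grading in $W_\F$.

\section{Growth of degrees in resolutions.}

Let $T_H$ be the identity component of the group of automorphisms of $H$ which
rescale the arrows. It is a torus with cocharacter lattice $W_\F$.

\begin{lemma}\label{torus}
$T_H$ is a maximal torus of $\Aut(H)$.
\end{lemma}

\begin{proof}
Let $T'\supseteq T_H$ be a torus. It preserves the algebra $\prod_ie_iHe_i$ of
invariants of the inner part of $T_H$. Being connected, it fixes each $e_i$. Let
$J$ be the radical of $\bar H=H/\soc H$. The $g$-paths of length at least $n$
form a basis of $J^n$.

\emph{Step 1: $T'$ stabilizes the line of each arrow in $J/J^2$.} Only parallel
arrows $\alpha,\bar\alpha:i\to j$ with $\ell_\alpha,\ell_{\bar\alpha}\ge2$ need
attention. For these, $g\alpha=f\bar\alpha$ and $g\bar\alpha=f\alpha$.

Suppose $\ell_\alpha,\ell_{\bar\alpha}\ge3$. Then $\alpha*f\alpha\in J^3$, since
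otherwise $A_{\bar\alpha}=\bar\alpha\cdot g\bar\alpha$ would end with $f\alpha$.
The same holds for $\bar\alpha$. The paths $\alpha\cdot g\alpha$ and
$\bar\alpha\cdot g\bar\alpha$ are independent modulo $J^3$. So $K\alpha$ and
$K\bar\alpha$ are the only lines in $e_i(J/J^2)e_j$ annihilated modulo $J^3$ by a
nonzero element of $e_j(J/J^2)$. The connected group $T'$ fixes both.

Suppose $\ell_\alpha=2$. Then $F=\{\bar\alpha,g\alpha\}$ is a face of perimeter
two, and $w(\alpha)-w(\bar\alpha)=\sigma(w)-2p_F(w)$. The face of $\alpha$ is
different from $F$, and neither is distinguished. By Lemma~\ref{lattice}(a),
$T_H$ has different weights on $\alpha$ and $\bar\alpha$. So $T'$ preserves both
lines.

Let $\chi(\alpha)$ be the character of $T'$ on the line of $\alpha$, taken in
$\soc H$ if $\ell_\alpha=1$. Extend $\chi$ multiplicatively to paths. A $g$-path
$q$ of length $n$ is an eigenvector in $J^n/J^{n+1}$ with character $\chi(q)$.

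\emph{Step 2: $\chi(B_\alpha)$ does not depend on $\alpha$.} Multiplication gives
an equivariant pairing $\soc\bar H\times J/J^2\to\soc H$, in which the
$A_\alpha$ form the basis dual to the arrows $g^{-1}\alpha$. So $KA_\alpha$ is a
stable line in $\bar H$, necessarily with character $\chi(A_\alpha)$. Hence
$\chi(B_\alpha)$ is the character on the line $KB_\alpha=KB_{\bar\alpha}$. It is
also constant along $g$-orbits, and $G$ is connected.

\emph{Step 3: $\chi(\alpha)\chi(\beta)=\chi(A_{\bar\alpha})$ for
$\alpha\in F\in\F$ and $\beta=f\alpha$.} We compute in $\bar H$. Take
eigenvectors $x\equiv\alpha$ and $y\equiv\beta$ modulo $J^2$, with the same
endpoints as these arrows. Write $x=u\alpha+x_1$ and $y=\beta v+y_1$. Here
$u,v\in1+J$, while $x_1,y_1\in J^2$ are combinations of $g$-paths not ending with
$\alpha$, respectively not starting with $\beta$. Then $x_1y_1=0$, so
\[
xy=u\,(t_FA_{\bar\alpha}+z)\,v,\qquad z\in\alpha J^2+J^2\beta .
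\]
The space $\alpha J^2+J^2\beta$ is spanned by the $g$-paths of length at least
three which start with $\alpha$ or end with $\beta$. As $A_{\bar\alpha}$ is not
one of them, $xy\ne0$.

Choose $x,y$ so that $xy\in J^n$ with $n$ maximal. The class of $xy$ modulo
$J^{n+1}$ is the shortest part of $t_FA_{\bar\alpha}+z$, and all its paths have
character $\chi(\alpha)\chi(\beta)$. If $A_{\bar\alpha}$ were not among them, we
could cancel them all by subtracting from $x$ and $y$ eigenvectors in $J^{n-1}$.
That would increase $n$. This proves Step~3.

Thus $\chi$ maps $T'$ into $T_H$. Its kernel consists of unipotent elements, so
$T'=T_H$.
\end{proof}

\begin{proposition}\label{rouquier}
A derived equivalence between algebras $A$ and $A'$, given by a tilting complex
$T$, induces an isomorphism $\Out^0(A)\cong\Out^0(A')$ of the identity components
of the outer automorphism groups. If a torus acts on $A$, then $T$ can be graded
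by its character group, and the resulting action on $A'=\End(T)$ corresponds to
the given one under this isomorphism.
\end{proposition}

\begin{proof}
See \cite{HZS} and \cite{Ro}.
\end{proof}

Let $H'=H(G',\F')$ be derived equivalent to $H$. By Lemma~\ref{torus},
Proposition~\ref{rouquier} and the conjugacy of maximal tori, there are a tilting
complex $T$ graded by $\Hom(W_\F,\Z)$ and an isomorphism $\End(T)\cong H'$ making
the arrows of $Q'$ homogeneous. Their degrees define a linear map
$\pi:W_\F\to W_{\F'}$, which is bijective modulo inner elements. We call
$(T,\pi)$ a \emph{graded equivalence}. Graded equivalences can be composed and
inverted.

For each $w$, the derived categories of graded modules for $w$ and for $\pi w$
are equivalent, compatibly with the degree shift $\langle1\rangle$. We use the
convention that $\langle1\rangle$ raises degrees. The Serre functor on perfect
complexes is $\langle-\sigma(w)\rangle$, so $\sigma'(\pi w)=\sigma(w)$.

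Fix $w\in W_\F$. For bounded complexes $M,N$ of graded modules, let $a_n(M,N)$ be
the least $d$ with $\Hom(M,N\langle d\rangle[n])\ne0$, or $\infty$ if there is
none. Put
\[
\lambda(w)=\inf_{M,N}\ \liminf_{n\to\infty}\frac{a_n(M,N)}n,\qquad
\nu(w)=\min\Big\{\lambda(w),\frac{\sigma(w)}3,\frac{\sigma(w)}2\Big\}.
\]
By construction $\nu'(\pi w)=\nu(w)$ for every graded equivalence.

\begin{proposition}\label{growth}
On $W_\F$ we have $\nu=\min\{\sigma/3,\ \sigma/2,\ p_F\ (F\notin\F)\}$.
\end{proposition}

\begin{proof}
Let $\alpha:i\to j$ lie in a face $F\notin\F$. Then $\dim\alpha H=\ell_\alpha$,
and $\dim e_jH=\ell_\alpha+\ell_{f\alpha}$. So there is an exact sequence
\begin{equation}\label{walk}
0\to (f\alpha)H\langle w(\alpha)\rangle\to e_jH\langle w(\alpha)\rangle
\to\alpha H\to0 .
\end{equation}
Hence the $n$th term of the minimal resolution of $\alpha H$ is generated in
degree $np_F(w)+O(1)$. This gives $\lambda\le p_F$.

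For the opposite bound it suffices, by d\'evissage, to take $M=N=S=H/\rad H$.
Then $a_n$ is the least degree occurring in $\Tor^H_n(S,S)$. Semicontinuity,
applied to the bar complexes of the $H_t$, shows that this degree also occurs in
$\Tor_n^\Lambda(S,S)$. Over $\Lambda$ we have \eqref{walk} for every arrow, and
exact sequences
\[
0\to S_i\langle\sigma(w)\rangle\to\alpha\Lambda\oplus\bar\alpha\Lambda
\to\rad e_i\Lambda\to0 .
\]
By induction on $n$, each degree in $\Tor_n^\Lambda(S,S)$ equals $r\sigma(w)$
plus the degree of a path $\alpha\cdot f\alpha\cdots$ of length $n-2r$, for some
$0\le r\le n/2$. That is, it equals $2r\cdot\sigma/2+(n-2r)p_F+O(1)$ for some face
$F$. Since $p_F=\sigma/3$ for $F\in\F$, the formula follows.
\end{proof}

\begin{corollary}\label{faces}
For a graded equivalence $(T,\pi)$ from $H$ to $H'$ we have $b=b'$. If $b\ge2$,
there is a perimeter preserving bijection $F\mapsto F'$ between the faces outside
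$\F$ and those outside $\F'$ such that $p_{F'}\circ\pi=p_F$.
\end{corollary}

\begin{proof}
If $b\le1$, all linear pieces of $\nu$ are multiples of $\sigma$ by
Lemma~\ref{lattice}(b). The cases $b=0$ and $b=1$ are separated by
Lemma~\ref{lattice}(d).

Let $b\ge2$ and $F\notin\F$. By Lemma~\ref{lattice}(a) there is $w\in W_\F$ with
$\sigma=0$, $p_F<0$, and $p_{F''}>0$ for all other $F''\notin\F$. So $\nu=p_F$ on
an open cone. Thus the $p_F$, $F\notin\F$, are distinct, and they are exactly the
linear pieces of $\nu$ that are not multiples of $\sigma$. The same lemma gives
$p_F(W_\F)=\frac1{k_F}\Z$, which recovers $k_F$.
\end{proof}

\section{Separation of the derived equivalence classes.}

\begin{lemma}\label{centre}
For admissible hybrid algebras, the number of edges, the multiset of weights and
the total number of monogons of $G$ are derived invariants.
\end{lemma}

\begin{proof}
The number of edges is the number of simple modules. Let $a_v\in\Z^E$ count the
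ends of each edge at $v$. The Cartan matrix is $\sum_vm_va_va_v^{\mathrm T}$, and
its congruence class over $\Z$ is a derived invariant. As $G$ has a face of odd
perimeter, it is not bipartite, so the $a_v$ are independent. Hence the rank of
the Cartan matrix is $V$. If $V=1$, the greatest common divisor of its entries is
$4m_v$, which gives the weight.

Next we use the centre. For $m_v\ge2$ let $z_v$ be the sum of the $n_v$ cycles
going once around $v$. For a monogon $F=\{x\}$ put $y_F=A_{\bar x}$. The centre
of $\Lambda$ has the basis
\begin{equation}\label{basis}
1,\qquad z_v^r\ (1\le r<m_v),\qquad y_F,\qquad\omega_i
\end{equation}
(see \cite{AZ}). These elements remain central in $H$, with one exception: $z_v$
when it is a single loop $\eta$ lying in a distinguished triangle
$F=\{\eta,\beta,\gamma\}$, where $\beta=f\eta$. In that case $m_v\ge3$ and
$B_\beta=\beta C\gamma$, where $C$ has length at least two because $E\ge3$. We
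have $\eta*\beta=t_F\beta C$ and $\gamma*\eta=t_FC\gamma$. So $\eta+t_FC$ is
central and has square $\eta^2$, and we take it as $z_v$. By semicontinuity
$\dim Z(H)\le\dim Z(\Lambda)$, so \eqref{basis} is now a basis of $Z=Z(H)$.

The radical of $Z$ annihilates the $y_F$ and the $\omega_i$. For $u\ne v$ the
product $z_uz_v$ lies in $\soc H$. It is zero unless both factors are of the
modified kind, in which case $m_u,m_v\ge3$. If $V\ge2$, every vertex meets an edge
which is not a loop, so $z_v^{m_v}=\sum_ia_v(i)\omega_i\ne0$. It follows that
$\soc Z$ is spanned by the $y_F$ and the $\omega_i$. For $r\ge1$, the $r$th
radical layer of $Z/\soc Z$ therefore has dimension $\#\{v:m_v>r\}$. Together with
$V$, this gives the weights. The number of monogons is now read off from
$\dim Z$.
\end{proof}

\begin{proposition}\label{necessary}
Derived equivalent admissible hybrid algebras satisfy conditions {\rm(1)--(4)} of
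Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Lemma~\ref{centre} gives (1) and (2), hence $\kappa=\kappa'$. It also shows that
(4) implies (3). By Corollary~\ref{faces} we have $b=b'$, and (4) holds unless
$b=1$.

Let $b=1$. Let $k$ be the perimeter of the face $F\notin\F$, and $h$ the number
of distinguished monogons. We have $|\F|=|\F'|$ by Lemma~\ref{lattice}(c), and
$k=2E-3|\F|+2h$. Suppose $k\ne k'$. Then $h\ne h'$. As the total numbers of
monogons agree, one of $k,k'$ equals $1$. So $\kappa>0$ by Lemma~\ref{kappa}.

On $W_\F$ we have $kd_F=\kappa\sigma$. Choose $w\in W_\F$ with $\sigma(w)>0$.
Then $p_F(w)<\sigma(w)/3$, and Proposition~\ref{growth} gives
\[
\nu(w)=\frac{\sigma(w)}3\Big(1-\frac\kappa k\Big).
\]
The same formula holds for $\pi w$ with $k'$ in place of $k$. Hence $k=k'$, a
contradiction.
\end{proof}

\section{Proof of the main result.}

We start from the classification of Brauer graph algebras.

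\begin{theorem}\label{OZ}
Two non-local Brauer graph algebras are derived equivalent if and only if their
graphs have the same numbers of vertices, edges and faces, the same multisets of
weights and of perimeters, and are both bipartite or both not bipartite.
\end{theorem}

\begin{proof}
See \cite[Theorem~A]{OZ}.
\end{proof}

By Corollary~\ref{faces} with $\F=\emptyset$, a graded equivalence between Brauer
graph algebras with at least two faces induces a bijection of faces. We need
control over this bijection.

\begin{lemma}\label{permute}
Every permutation of the monogons of $G$, combined with any permutation of its
triangles, is induced by a graded self-equivalence of $\Lambda(G)$.
\end{lemma}

\begin{proof}
Let $e$ be an edge between two different faces. Deleting $e$ merges them into a
polygon, in which $e$ is a chord. The \emph{Kauer move} at $e$ advances both ends
of the chord by one corner, and the two faces keep their names and perimeters.

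By \cite{Ka} (see also \cite{Sch}) this move is realized by a tilting complex.
Its summands are the projectives $P_i$ for $i\ne e$ and a complex
$P_x\oplus P_y\to P_e$, whose differential consists of the two shortest $g$-paths
from $e$ to other edges. The new arrows are given by paths and identity maps
between these terms, so they are homogeneous. To find their degrees, slide the two
ends of $e$ one after the other. Sliding the end between the corners $\beta$ and
$\alpha=g\beta$ replaces $\beta$ by two corners of degrees $w(\beta)+w(\alpha)$
and $-w(\alpha)$. In the other face it replaces $\alpha$ and $f\alpha$ by one
corner of degree $w(\alpha)+w(f\alpha)$. So every face keeps its total degree.
Hence a Kauer move is a graded equivalence inducing the natural bijection of
faces.

Any face $P$ of perimeter at least two can be made adjacent to any other face. To
see this, take a shortest path $P,P_1,P_2,\dots$ to that face in the dual graph.
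Rotate the edge between $P$ and $P_1$ until the side shared with $P_2$ belongs to
$P$, and repeat.

Given two triangles, make them adjacent. Two Kauer moves at a common edge
reproduce the graph with the two triangles interchanged and all other faces fixed.
Undoing the preparatory moves gives their transposition on $G$.

Now take two monogons, with loops $l_1$ and $l_2$. Suppose some face $P$ has
perimeter at least three. Make $l_1$ a side of $P$, and then move $P$ towards
$l_2$. Kauer moves at $l_1$ carry it to any corner of $P$, so before each step we
can ensure that $l_1$ is not the side which $P$ gives away. Eventually both loops
are sides of $P$. Move $l_1$ to the corner just before $l_2$. One more move
reproduces the graph with the two monogons interchanged, and we conclude as
before.

If all perimeters are at most two, there are no triangles, and the dual graph is
a path with the two monogons at its ends. Then $G$ has one vertex, and an
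automorphism of $G$ interchanges the monogons.
\end{proof}

The Hochschild cohomology of $\Lambda$ is graded by the linear forms on $W$.

\begin{lemma}\label{HH}
Let $(G,\F)$ be admissible, and let $d=\sum_{F\in\F}r_Fd_F$ with integers
$r_F\ge0$, not all zero. If $d=d_F$ with $F\in\F$, then $\HH^2(\Lambda)_d$ is
spanned by $\theta_F$. Otherwise $\HH^2(\Lambda)_d=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: excluded degrees.} Suppose $d=a\sigma-cp_{F_0}$ with
$c\in\{0,1,2,3\}$, where either $3a\le c$, or $(a,c)=(1,2)$ and $k_{F_0}\le2$. We
claim that $(a,c)=(1,3)$ and $F_0\in\F$.

Put $r_F=0$ for $F\notin\F$. By Lemma~\ref{lattice}(b) there is $\rho$ with
\[
3r_F=\rho k_F+c\,\delta_{F,F_0}\ \text{ for all }F,\qquad
\textstyle\sum_Fr_F=a+\rho\mu .
\]
If $\rho=0$, the claim follows. Otherwise $\rho>0$, because $G$ has at least two
faces. Then all $r_F>0$, so $b=0$ and $\kappa>0$. Summing gives
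$\rho\kappa=3a-c$. This forces $(a,c)=(1,2)$, so $F_0$ is a monogon and
$\rho=3r_{F_0}-2\ge1$. Hence $\kappa\le1$, contradicting Lemma~\ref{kappa}.

In particular, $d$ is not a nonpositive multiple of $\sigma$. Nor is it $-p_F$,
$-2p_F$ or $\sigma-2p_F$ for a face with $k_F\le2$.

\emph{Step 2: the relations $\alpha\cdot f\alpha$.} A class of degree $d$ defines
a homogeneous deformation of $\Lambda$ over $K[\varepsilon]/(\varepsilon^2)$.
Choose homogeneous lifts of the idempotents and arrows, and write
\[
\tilde\alpha\cdot\widetilde{f\alpha}=\varepsilon\phi_\alpha,\qquad
\tilde B_\alpha-\tilde B_{\bar\alpha}=\varepsilon\psi_\alpha
\qquad(\phi_\alpha,\psi_\alpha\in\Lambda).
\]
The class is zero if all $\phi_\alpha$ and $\psi_\alpha$ vanish. For $\theta_F$
we have $\psi=0$, and $\phi_\alpha$ is $A_{\bar\alpha}$ on $F$ and zero elsewhere.

Suppose a basis element of the form $\alpha q$ occurs in $\phi_\alpha$. Here $q$
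is trivial or a $g$-path starting with $g\alpha$, and we include
$B_\alpha=\alpha A_{g\alpha}$. Subtracting a multiple of $\varepsilon q$ from
$\widetilde{f\alpha}$ removes this term, and adds a multiple of
$q\cdot f^2\alpha$ to $\phi_{f\alpha}$. The new term can be of the same form, now
for the arrow $f\alpha$, in only two cases. Either $q$ is trivial and $\{\alpha\}$
is a monogon, or $q=A_{g\alpha}$ and $f^2\alpha=\alpha$. These give $d=-p_F$ and
$d=\sigma-2p_F$, which are excluded. So we may assume that every term of every
$\phi_\alpha$ is trivial or a $g$-path starting with $\bar\alpha$.

Associativity gives $\phi_\alpha\cdot f^2\alpha=\alpha\,\phi_{f\alpha}$. Distinct
terms of $\phi_{f\alpha}$ give distinct nonzero terms on the right, all starting
with $\alpha$. A term on the left starts with $\bar\alpha$, or is $f^2\alpha$ and
comes from a trivial term of $\phi_\alpha$. A trivial term with
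$f^2\alpha=\alpha$ would give $d=-2p_F$. So the only possible common term is the
socle element
\[
A_{\bar\alpha}\cdot f^2\alpha=\alpha A_{g\alpha}.
\]
If it occurs, then $f^2\alpha=g^{-1}\bar\alpha=f^{-1}\alpha$. It follows that
$\phi_\alpha=c_FA_{\bar\alpha}$ with $c_F$ constant on each face, and that
$c_F\ne0$ implies $k_F\mid3$ and $d=d_F$. By Step~1 such a face lies in $\F$, and
by Lemma~\ref{lattice}(c) there is at most one. Subtracting $c_F\theta_F$, we may
assume $\phi=0$.

\emph{Step 3: the socle relations.} Now $\tilde\beta\tilde B_{f\beta}=0$ and
$\tilde B_{\bar\beta}\tilde\beta=0$, while
$\tilde\beta\tilde B_{g\beta}=\tilde B_\beta\tilde\beta$. Hence
$\beta\psi_{g\beta}=\psi_\beta\beta$ for every arrow $\beta$.

Let $q$ be a term of $\psi_\beta=-\psi_{\bar\beta}$, so that $d$ is the degree of
$q$ minus $\sigma$. If $q$ is trivial or in the socle, then $d=-\sigma$ or $d=0$.
Otherwise name the two arrows so that $q\beta\ne0$. Then $q\beta$ occurs in
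$\beta\psi_{g\beta}$, which leaves two possibilities. If $q$ starts with $\beta$,
it is a power of a cycle around a vertex, and $d$ is a negative multiple of
$\sigma$. If not, then $q=A_{\bar\beta}$ and $\beta=g^{-1}\bar\beta$, so
$\{\beta\}$ is a monogon and $d=-p_F$. All these degrees are excluded, so
$\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessary}. Assume (1)--(4). Since the perimeters
add up to $2E$, the sets $\F$ and $\F'$ also contain equally many triangles. So
$G$ and $G'$ have the same multiset of perimeters, and neither is bipartite. By
Theorem~\ref{OZ}, the algebras $\Lambda=\Lambda(G)$ and $\Lambda'=\Lambda(G')$ are
derived equivalent. By Corollary~\ref{faces} and Lemma~\ref{permute}, there is a
graded equivalence $(T,\pi)$ between them whose bijection $F\mapsto F'$ takes $\F$
onto $\F'$. In particular $d_{F'}\circ\pi=d_F$.

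Put $R=K[t_F:F\in\F]$, graded by $\deg t_F=-d_F$, and let $\mathfrak m$ be the
ideal generated by the variables. The product $*$ makes
$\mathcal H=\Lambda\otimes R$ a graded $R$-algebra with fibres $H_t$. The degrees
of the variables are linearly independent. So Nakayama's lemma holds for finitely
generated graded $R$-modules. Moreover, a homogeneous power series in the $t_F$
with coefficients in a finite dimensional graded space is a polynomial.

We lift $T$ as in \cite{Ri2}. Lift its terms to graded projective
$\mathcal H$-modules, and lift its differential homogeneously, one order in
$\mathfrak m$ at a time. The obstructions lie in $\Hom(T,T[2])=0$, and the process
is finite. This gives a bounded complex $\mathcal T$ with
$\mathcal T/\mathfrak m\mathcal T=T$.

The endomorphism complex of $\mathcal T$ is a bounded complex of graded free
$R$-modules, and modulo $\mathfrak m$ it has cohomology only in degree zero. So it
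is homotopy equivalent over $R$ to $\mathcal H'=\End(\mathcal T)$. This algebra is
free over $R$, and $\mathcal H'/\mathfrak m\mathcal H'=\Lambda'$.

The complex over $\Lambda'$ corresponding to $\Lambda$ lifts to $\mathcal H'$ in
the same way. The image of this lift in the thick subcategory generated by
$\mathcal T$ reduces to $\Lambda$ modulo $\mathfrak m$. By Nakayama's lemma it is
homotopy equivalent to $\mathcal H$. So $\mathcal T$ generates the perfect
complexes. Setting all $t_F=1$, we obtain a tilting complex over $H(G,\F)$ whose
endomorphism algebra is the fibre of $\mathcal H'$ at that point.

It remains to identify this fibre. By Lemma~\ref{HH} for $(G',\F')$, the first
order term of the graded deformation $\mathcal H'$ is cohomologous to
$\sum_Fc_Ft_F\theta_{F'}$ for some $c_F\in K$. Compare $\mathcal H'$ with the
graded deformation $xy+\sum_Fc_Ft_F\theta_{F'}(x,y)$ of $\Lambda'$. Suppose the two
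agree modulo $\mathfrak m^n$ with $n\ge2$. Their difference in order $n$ consists
of cocycles of degrees $\sum r_Fd_{F'}$ with $\sum r_F=n$. These are coboundaries
by Lemma~\ref{HH}, so a homogeneous change of basis removes them. After finitely
many steps the two deformations coincide.

Thus $H(G,\F)$ is derived equivalent to $H(G',\F'')$, where
$\F''=\{F':c_F\ne0\}\subseteq\F'$. By Corollary~\ref{faces}, these two algebras
have equally many faces which are not distinguished. Hence $\F''=\F'$.
\end{proof}

\section{Weighted surface algebras.}

The weighted surface algebras of \cite{ES1} are the hybrid algebras with $E\ge3$
in which every face is distinguished and all $\ell_\alpha\ge3$. Their monogons
are the loops fixed by $f$, called border loops. All of them are admissible except
the tetrahedral algebras, so Theorem~\ref{main} has the following consequence.

\begin{corollary}
Two weighted surface algebras, neither of them tetrahedral, are derived equivalent
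if and only if they have the same number of simple modules, the same number of
border loops, and the same multiset of weights on the $g$-orbits.
\end{corollary}

If $G$ triangulates a closed oriented surface of genus $\gamma$, there are no
border loops and $E=6\gamma-6+3V$. The derived equivalence class then determines,
and is determined by, the genus and the multiset of weights at the marked points.
It depends neither on the triangulation nor on the parameters.

Theorem~\ref{main} does not finish the classification of tame symmetric algebras.
We have not treated hybrid algebras in which a distinguished face has an arrow
with $\ell_\alpha\le2$, nor the socle deformations which occur in characteristic
two. For the tetrahedral algebras $\kappa=0$ and Lemma~\ref{lattice}(c) fails, so
a scalar parameter survives rescaling. The nonsingular ones have polynomial growth
\cite{ES1} and belong to the setting of \cite{HS2}.

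\begin{thebibliography}{99}
\small
\bibitem{An} M. Antipov, Derived equivalence of symmetric special biserial
algebras, J. Math. Sci. 147 (2007).
\bibitem{AZ} M. Antipov and A. Zvonareva, Brauer graph algebras are closed under
derived equivalence, Math. Z. 301 (2022).
\bibitem{As} H. Asashiba, The derived equivalence classification of
representation-finite selfinjective algebras, J. Algebra 214 (1999).
\bibitem{BHS} R. Bocian, T. Holm and A. Skowro\'nski, Derived equivalence
classification of weakly symmetric algebras of Euclidean type, J. Pure Appl.
Algebra 191 (2004).
\bibitem{ES1} K. Erdmann and A. Skowro\'nski, Weighted surface algebras,
J. Algebra 505 (2018).
\bibitem{ES2} K. Erdmann and A. Skowro\'nski, Algebras of generalized quaternion
type, Adv. Math. 349 (2019).
\bibitem{ES3} K. Erdmann and A. Skowro\'nski, Hybrid algebras, arXiv:2103.05963.
\bibitem{Ho} T. Holm, Derived equivalence classification of algebras of dihedral,
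semidihedral, and quaternion type, J. Algebra 211 (1999).
\bibitem{HS1} T. Holm and A. Skowro\'nski, Derived equivalence classification of
symmetric algebras of domestic type, J. Math. Soc. Japan 58 (2006).
\bibitem{HS2} T. Holm and A. Skowro\'nski, Derived equivalence classification of
symmetric algebras of polynomial growth, Glasgow Math. J. 53 (2011).
\bibitem{HSS} T. Holm, A. Skowro\'nski and A. Skowyrski, Virtual mutations of
weighted surface algebras, J. Algebra 619 (2023).
\bibitem{HZS} B. Huisgen-Zimmermann and M. Saor\'{\i}n, Geometry of chain
complexes and outer automorphisms under derived equivalence, Trans. Amer. Math.
Soc. 353 (2001).
\bibitem{Ka} M. Kauer, Derived equivalence of graph algebras, Contemp. Math. 229
(1998).
\bibitem{La} S. Ladkani, From groups to clusters, in: Representation Theory --
Current Trends and Perspectives, Eur. Math. Soc., 2017.
\bibitem{LCLX} N. Li, P. Chen, Y. Liu and B. Xing, Classification of Brauer graph
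algebras under stable equivalence of Morita type, arXiv:2608.22715.
\bibitem{OZ} S. Opper and A. Zvonareva, Derived equivalence classification of
Brauer graph algebras, Adv. Math. 402 (2022).
\bibitem{Ri1} J. Rickard, Morita theory for derived categories, J. London Math.
Soc. 39 (1989).
\bibitem{Ri2} J. Rickard, Lifting theorems for tilting complexes, J. Algebra 142
(1991).
\bibitem{Ro} R. Rouquier, Automorphismes, graduations et cat\'egories
triangul\'ees, J. Inst. Math. Jussieu 10 (2011).
\bibitem{Sch} S. Schroll, Brauer graph algebras, in: Homological Methods,
Representation Theory, and Cluster Algebras, Springer, 2018.
\end{thebibliography}

\end{document}
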